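\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tp}{\mathrm{t}}

\title{How a mirror image of the scattering matrix makes the real relation between production and scattering amplitudes complete and bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{A complete real relation between production and scattering}

\shortauthor{}
\institute{}
\pacs{11.80.Gw}{Multichannel scattering}
\pacs{11.55.Fv}{Dispersion relations}
\pacs{13.75.Lb}{Meson-meson interactions}

\abstract{Production amplitudes with two body final states are often written as $A=T\alpha$ with real $\alpha$. This fails where the scattering matrix $T$ is singular, and we show that no continuous function of $T$ can take its place unless the number of coefficients is doubled. We then construct a matrix $\Omega$, using $T$ in a finite energy window only, such that $A=\Omega\alpha$ gives every analytic solution of unitarity, with $\alpha$ real, free of poles and cuts in the window, and of the same length as $A$ on the remaining cuts. This matrix exists for any number of channels, any thresholds and any rank of $T$, and is unique up to a constant rotation. It obeys explicit bounds independent of the number of channels, and between thresholds sharp bounds set by the time delay. A dispersive bound on $A$ then confines the real coefficients to a ball that is the same for every $T$, and fixes the exact error of a polynomial fit.}

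\begin{document}

\maketitle

When hadrons are produced in pairs and then rescatter, as in $e^+e^-\to\pi\pi$ or $\gamma\gamma\to\pi\pi$, unitarity ties the vector $A$ of production amplitudes in a given partial wave to the symmetric $n\times n$ scattering matrix $T$ by~\cite{watson}
\begin{equation}
\im A\;=\;T^\dag A\; .
\label{unit}
\end{equation}
Van Beveren and Rupp~\cite{bevrupp} solved this relation with complex coefficients,
\begin{equation}
A\;=\;\re Z\,+\,i\,TZ\; .
\label{complex}
\end{equation}
Pennington and Wilson~\cite{pw} showed that eq.~(\ref{complex}) can be rearranged into the older form $A=T\alpha$ with $\alpha$ real~\cite{amp}, and argued from a $\pi\pi$, $\overline KK$ model that $\alpha$ is smooth enough for a polynomial fit. The reply~\cite{reply} raised two objections: the rearrangement needs $T^{-1}$, which may not exist, and it moves the dynamics into the coefficients. The form $A=T\alpha$ nevertheless remains in use~\cite{du}.

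The best available alternative replaces $T$ by an Omn\`es matrix~\cite{musk,omnes,dgl,mouss}; for a recent application see Ref.~\cite{danilkin}. Classical theory guarantees that some matrix of this kind generates all solutions, once $T$ has been suitably continued to infinite energy. However, the matrix depends on that continuation, and so does the size of its coefficients. Even the customary normalised solution may not exist. It is usually secured by guiding the sum of the eigenphases to $n\pi$~\cite{mouss}, yet for two decoupled channels with $\delta_1\to2\pi$ and $\delta_2=0$, every solution vanishing at infinity has $A_2=0$. A finite matching point~\cite{hofer} leads to a matrix that has a cusp and is not unique. For one channel there is a well known cure: divide the Omn\`es function by an outer function having the same modulus on the inelastic cut~\cite{caprini,abbas}. Ref.~\cite{caprini} treats several form factors in this way, but each with its own prescribed phase.

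Here we solve the problem for channels that mix. We obtain a real relation that needs no information on $T$ outside the window analysed, holds whatever the rank of $T$, and comes with a bound on its coefficients that contains no dynamics. This meets both objections of Ref.~\cite{reply}, and turns the smoothness expected in Ref.~\cite{pw} into an exact statement.

The difficulty with $A=T\alpha$ is already visible with two channels. Let $e_1,e_2$ be real orthonormal vectors, and let only one eigenphase be active, so that $T=e^{i\delta}\sin\delta\;e_1e_1^\tp$. The solutions of eq.~(\ref{unit}) are
\begin{equation}
A\;=\;r_1\,e^{i\delta}\,e_1\,+\,r_2\,e_2
\end{equation}
with $r_1,r_2$ real. The form $T\alpha$ always misses the second term, and at $\delta=\pi$ it misses the first as well. Isolated zeros can be divided out by hand~\cite{amp,penn}, but an identically vanishing determinant cannot. The $P$-vector form $(1+iT)P$~\cite{aitch} likewise needs a pole in $P$ at $\delta=\pi/2$.

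No better function of $T$ avoids this. Suppose that an $n\times m$ matrix $B(T)$ depends continuously on $T$, and that for every unitary $1+2iT$ the real combinations of its columns are exactly the solutions of eq.~(\ref{unit}). Then $m\ge2n$. To see this, take $T$ diagonal, so that the phase shifts $\delta_k$ modulo $\pi$ range over an $n$-torus. The solutions in channel $k$ form the real line through $e^{i\delta_k}$. This is a M\"obius bundle, with total Stiefel--Whitney class $1+x_k$, where $x_k^2=0$ and coefficients are taken modulo 2~\cite{milnor}. The real kernel of $B$ is a bundle of rank $m-n$ whose sum with these $n$ lines is trivial. By Whitney's product formula its total class is
\begin{equation}
\prod_k(1+x_k)^{-1}\;=\;\prod_k(1+x_k)\; .
\end{equation}
This contains the non-zero class $x_1\cdots x_n$. A bundle has no classes above its rank, so $m-n\ge n$. Eq.~(\ref{complex}) attains $m=2n$, since $Z=A^*$ reproduces any solution $A$. Thus a relation with only $n$ real coefficients, valid for all $T$, has to involve $T$ at other energies.

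To construct one, let $s$ be the c.m. energy squared, and let $J=(s_-,s_+)$ be a window in which $T$ is known and $n$-channel unitarity holds. Let $D$ be a simply connected domain, symmetric under complex conjugation, that meets the real axis in $J$ and whose upper half $D_+$ is free of singularities of $A$. We map $D$ conformally onto the strip $|\im\xi|<\pi/2$, sending $J$ to the real axis and $D_+$ to the upper half. For the plane cut along the real axis outside $J$,
\begin{equation}
\xi\;=\;\frac12\,\ln\frac{s-s_-}{s_+-s}\; ,
\end{equation}
while for a form factor $s_-=-\infty$ and $\xi=-\frac12\ln(s_+-s)$. A real constant may be added to $\xi$. We also use
\begin{equation}
w=-e^{-\xi}\;,\qquad z=\tanh(\xi/2)\;,
\end{equation}
in which $D$ is the left half plane and the unit disc respectively. We call the lines $\im\xi=\pm\pi/2$ the edge. In the two examples the edge consists of the cuts outside the window.

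To pass through thresholds we remove the phase space factors from $A$ and $T$, and collect them in a diagonal matrix $\rho$, whose entries vanish for closed channels. With $\tau=T\rho$, unitarity reads $\im\tau=\tau^*\tau$ and $\im A=\tau^*A$, where the star denotes complex conjugation. In terms of $G=1+2i\tau$ these become
\begin{equation}
G\,G^*=1\;,\qquad A=G\,A^*\qquad{\rm on}\;J\;.
\label{G}
\end{equation}
Each $A_k$ may also be multiplied by a weight $\varphi_k$ that is analytic and non-zero in $D$ and real on $J$. This replaces $G$ by $\varphi\,G\varphi^{-1}$ and preserves eq.~(\ref{G}), and we take any such weights to be included. By a production amplitude we mean a vector that is analytic in $D_+$, continuous up to $J$, and satisfies eq.~(\ref{G}).

Our only further assumption is that $G$ is bounded and uniformly H\"older continuous in $\xi$. This allows square root cusps at thresholds, and does not require $G$ to be a unitary matrix. Writing $\|\cdot\|$ for the operator norm, put
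\begin{equation}
g=\sup_\xi\|G(\xi)\|\;,\quad
\omega(t)=\sup_\xi\|G(\xi+t)-G(\xi)\|\;,
\end{equation}
and choose any length $0<\ell\le\pi/2$ for which
\begin{equation}
\int_0^\ell\frac{\omega(t)}{t}\,dt\;\le\;\frac{\pi}{2}\;.
\label{ell}
\end{equation}

Our main result is the following. {\it There is a matrix $\Omega$, analytic in $D_+$, continuous up to $J$ and the edge, and bounded together with its inverse, such that
\begin{equation}
\Omega=G\,\Omega^*\;\;{\rm on}\;J\;,\qquad
\Omega^\dag\Omega=1\;\;{\rm on\ the\ edge}\;.
\label{omega}
\end{equation}
It is unique up to a constant real orthogonal factor on the right. The production amplitudes are exactly the vectors
\begin{equation}
A\;=\;\Omega\,\alpha\;,
\label{real}
\end{equation}
with $\alpha$ analytic in the whole of $D$ and real on $J$. Moreover, whatever the number of channels,}
\begin{equation}
\|\Omega\|\,,\;\|\Omega^{-1}\|\;\le\;\exp(\pi g/\ell)\;.
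\label{bound}
\end{equation}

Once $\Omega$ is found, eq.~(\ref{real}) is immediate. For any production amplitude, $\alpha=\Omega^{-1}A$ obeys
\begin{equation}
\alpha^*=(G^{-1}\Omega)^{-1}\,G^{-1}A=\alpha
\end{equation}
on $J$, and so continues across $J$, thresholds included, by Schwarz reflection. Conversely, each $\Omega\alpha$ satisfies eq.~(\ref{G}). If $\Omega'$ is a second such matrix, then $R=\Omega^{-1}\Omega'$ and its inverse are bounded and analytic in the strip, and unitary on its edge. By the maximum principle both have norm at most one, so $R$ is unitary everywhere. An analytic unitary matrix is constant, and this one is real. This proves uniqueness.

We first prove existence in the case of most practical interest. Suppose that $G=1$ for $w\le-b$, and that $G$ is H\"older continuous in $w$ on $[-b,0]$ and symmetric at $w=0$. This describes a window starting below the lowest threshold and ending above the highest, with $\varphi_k^2$ proportional to $\rho_k$ at $s_+$. Rather than guess how $T$ continues to higher energy, we attach its mirror image to the positive $w$-axis:
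\begin{equation}
G(x)\;=\;G(-x)^\tp\qquad(x>0)\;.
\label{mirror}
\end{equation}
The extended matrix is H\"older continuous and equals 1 outside $[-b,b]$. For all real $x$ it satisfies $GG^*=1$ and
\begin{equation}
G(-x)^\dag\,G(x)\;=\;G(x)^*\,G(x)\;=\;1\;.
\label{key}
\end{equation}

Consider functions $\Phi(w)$ that are analytic off $[-b,b]$ and bounded at infinity, with continuous boundary values above and below the cut related by $\Phi_+=G\Phi_-$. If $\Phi$ and $\Psi$ are two such functions, then $\Psi(-w^*)^\dag\Phi(w)$ is analytic off the cut. Its value just above the cut is
\begin{equation}
\Psi_-(-x)^\dag\,G(-x)^\dag\,G(x)\,\Phi_-(x)\;,
\end{equation}
which by eq.~(\ref{key}) equals its value just below. Liouville's theorem then gives
\begin{equation}
\Psi(-w^*)^\dag\,\Phi(w)\;=\;\Psi(\infty)^\dag\,\Phi(\infty)\;.
\label{liouville}
\end{equation}
On the imaginary axis $-w^*=w$. Taking $\Psi=\Phi$, we see that a solution vanishing at infinity vanishes on this axis, and hence identically. This is a vanishing lemma of the kind familiar from inverse scattering~\cite{zhou}.

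We now use the classical factorisation theorem~\cite{musk,vekua}. For an invertible H\"older continuous matrix $G$ on a smooth closed contour, it provides a matrix $X$, analytic and invertible off the contour, whose boundary values are H\"older continuous, invertible and related by $X_+=GX_-$. At infinity, $X\,{\rm diag}(w^{\kappa_1},\ldots,w^{\kappa_n})$ tends to an invertible matrix, and the integers $\kappa_j$ add up to the winding number of $\det G$.

We apply this after closing $[-b,b]$ with an arc in the upper half plane on which $G=1$, so that $X$ is analytic across the arc. No $\kappa_j$ can be positive, since the $j$th column of $X$ would then be a non-zero solution vanishing at infinity. The winding number is zero, because eq.~(\ref{mirror}) makes $\det G$ retrace its path. Hence every $\kappa_j$ is zero, and
\begin{equation}
\Omega(w)\;=\;X(w)\,X(\infty)^{-1}
\end{equation}
is the unique solution with $\Omega(\infty)=1$. Since $GG^*=1$, the matrix $\Omega(w^*)^*$ solves the same problem. Therefore $\Omega_-=\Omega_+^*$, which gives the first half of eq.~(\ref{omega}). Eq.~(\ref{liouville}) gives
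\begin{equation}
\Omega(w)^{-1}\;=\;\Omega(-w^*)^\dag\;,
\label{inverse}
\end{equation}
which on the imaginary axis is the second half.

By Plemelj's formulae, $\Omega$ is equivalently the unique H\"older continuous solution of the linear equation
\begin{equation}
\Omega(w)\;=\;1+\frac1\pi\int_{-b}^{b}dx\;\frac{\tau(x)^*\,\Omega_+(x)}{x-w}\;,
\label{inteq}
\end{equation}
with $\tau(-x)=\tau(x)^\tp$. This is an ordinary Omn\`es equation on a finite interval, but one that is always soluble. For a single form factor with threshold $s_1$ it gives
\begin{equation}
\ln\Omega\;=\;\frac{\sqrt{s_+-s}}{\pi}\int_{s_1}^{s_+}\frac{ds'\;\delta(s')}{\sqrt{s_+-s'}\,(s'-s)}\;,
\end{equation}
and we recover the function used in Refs.~\cite{caprini,abbas}. The matrix analogue of the outer function in those papers is the spectral factor of Wiener and Masani~\cite{wm}, which solves a non-linear problem. The mirror image makes that step unnecessary.

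We next prove eq.~(\ref{bound}) for any $\Omega$ with the other stated properties. Extend it to the lower half of the strip by $\Omega(\xi^*)=\Omega(\xi)^*$, and let $K$ be the supremum of $\|\Omega\|$ on the real axis. The three lines theorem gives
\begin{equation}
\|\Omega(\xi)\|\;\le\;K^{\,1-2|\im\xi|/\pi}\;,
\label{three}
\end{equation}
so we may assume $K>1$. Fix a real $\xi_0$, and let $F=\Omega$ above the axis and $F=G(\xi_0)\,\Omega$ below it. The jump of $F$ is $[G(\xi)-G(\xi_0)]\,\Omega_-(\xi)$. Add the Cauchy formulae for the two halves of the disc of radius $\ell$ about $\xi_0$, and let the argument tend vertically to $\xi_0$. The limit may be taken under the integral, by eq.~(\ref{ell}), and we find
\begin{align}
\Omega_+(\xi_0)&=\frac1{2\pi}\int_0^{2\pi}d\theta\;F(\xi_0+\ell e^{i\theta})\nonumber\\
&+\int_{-\ell}^{\ell}\frac{dt}{2\pi i}\,\frac{G(\xi_0+t)-G(\xi_0)}{t}\,\Omega_-(\xi_0+t)\;.
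\end{align}
The second term has norm at most $K/2$. Put $c=(2\ell/\pi)\ln K$. By eq.~(\ref{three}) and $g\ge1$, the first has norm at most
\begin{equation}
gK\,\frac2\pi\int_0^{\pi/2}d\theta\;e^{-c\sin\theta}\;\le\;\frac{gK}{c}\;,
\end{equation}
where we have used $\sin\theta\ge2\theta/\pi$. Taking the supremum over $\xi_0$ gives $1\le g/c+1/2$, that is, $\ln K\le\pi g/\ell$. The matrix $(\Omega^{-1})^\tp$ satisfies eq.~(\ref{omega}) with $G^\dag$ in place of $G$. As $g$ and $\omega$ are unchanged, it obeys the same bound.

This estimate removes the conditions we placed on the ends of the window. Let $G$ now be general, and choose $\theta$ so that $C=e^{i\theta}+e^{-i\theta}\,G(\xi=0)$ is invertible. Then $G(\xi=0)=C(C^*)^{-1}$. Deforming $C$ smoothly to 1 through invertible complex matrices gives a path from $G(\xi=0)$ to 1 along which $GG^*=1$. Define $G_m$ to equal $G$ for $|\xi|\le m$. Beyond each end of this interval, let it retrace its values back to $G(\xi=0)$ at unit speed, follow the fixed path to 1, and stay there.

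Each $G_m$ belongs to the case already solved, with norm and H\"older constant bounded independently of $m$. By eqs.~(\ref{bound}) and (\ref{inverse}), the corresponding $\Omega_m$ and their inverses are bounded by one constant throughout $0<\im\xi<\pi$. For $m\ge j$, the ratio $\Omega_j^{-1}\Omega_m$ is real on $-j<\xi<j$. It is therefore analytic and uniformly bounded in the rectangle $|\re\xi|<j$, $|\im\xi|<\pi$. By Montel's theorem and a diagonal choice over $j$, a subsequence of the $\Omega_m$ converges uniformly on compact subsets of $0\le\im\xi\le\pi/2$. The limit is bounded, has a bounded inverse and satisfies eq.~(\ref{omega}). This completes the proof.

The advantage of eq.~(\ref{real}) is that $\alpha$ and $A$ have equal length on the edge. Suppose that $A$ has bounded mean square on the semicircles $|z|=r<1$, as is usual in dispersive bounds. Since $\Omega$ and $\Omega^{-1}$ are bounded, this holds exactly when $\alpha$ is in the Hardy space $H^2$~\cite{duren}. Expanding with real vectors $a_k$ and using Parseval's identity, we obtain
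\begin{equation}
A=\Omega\sum_{k=0}^\infty a_k\,z^k\;,\quad
\sum_{k=0}^\infty|a_k|^2=\int_0^\pi\frac{d\theta}{\pi}\,|A(e^{i\theta})|^2\;.
\label{parseval}
\end{equation}
For form factors, positivity of a current correlator bounds the integral by some $M^2$, with the usual outer functions as the weights $\varphi_k$~\cite{caprini,abbas}. The amplitudes allowed by this bound, analyticity and coupled channel unitarity in $J$ then correspond one to one to the points of the ball $\sum|a_k|^2\le M^2$. This ball is the same for every $T$.

In particular, once $a_0,\ldots,a_{N-1}$ are given, the possible values of $A$ at a real $z$ are exactly
\begin{align}
A&=\Omega\left[\,\sum_{k<N}a_kz^k+\frac{z^N\,v}{\sqrt{1-z^2}}\,\right],\nonumber\\
|v|^2&\le M^2-\sum_{k<N}|a_k|^2\;,
\label{error}
\end{align}
with $v$ a real vector. The Cauchy--Schwarz inequality shows that no other value can occur. The choice $a_{N+j}=\sqrt{1-z^2}\,z^jv$ shows that each one does, so this truncation error cannot be reduced without further input.

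As an illustration, take the scalar $\pi\pi$ and $\overline KK$ form factors with $s_+=(1.3\,{\rm GeV})^2$, roughly where four pion states become important~\cite{hofer}. The origin of $\xi$ can be chosen so that $|z|<0.16$ for $0\le\sqrt s\le1.1$~GeV. Each further order then reduces the error bound by more than a factor of six, right through the $\overline KK$ threshold.

Errors in $T$ are also controlled. Let $\tau$ and $\tau'$ be two inputs to eq.~(\ref{inteq}), with bounds $K$ and $K'$ on the solutions and their inverses. The ratio $\Omega^{-1}\Omega'$ tends to 1 at infinity and has the jump $2i\,\Omega_+^{-1}(\tau'-\tau)\,\Omega'_-$. Since the Cauchy projection has norm one in $L^2$,
\begin{equation}
\|\Omega'_+-\Omega_+\|_2\;\le\;2K^2K'\,\|\tau'-\tau\|_2\;,
\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm over real $w$, summed over matrix elements.

Between thresholds, eq.~(\ref{bound}) can be replaced by a sharp result. Keep only the open channels and restore their phase space factors, so that $G$ is the unitary $S$-matrix. We take $S$ to be analytic along $J$, with a bounded time delay matrix $Q=-iS^\dag\,dS/d\xi$~\cite{smith}. Let $q_{\max}$ and $q_{\min}$ be the largest and smallest eigenvalues of $Q$, and for each define
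\begin{equation}
u(\xi)\;=\;\frac1{2\pi}\int_{-\infty}^{\infty}dt\;q(t)\,\ln\left|\coth\frac{\xi-t}{2}\right|\;.
\end{equation}
{\it Then for every unit vector $v$, throughout $D$,}
\begin{equation}
e^{\,u_{\min}}\;\le\;|\Omega\,v|\;\le\;e^{\,u_{\max}}\;.
\label{delay}
\end{equation}

To prove this, put $F=\Omega v$, $f=\ln|F|$ and $y=\im\xi$. The function $f$ is bounded and vanishes on the edge. It is subharmonic in each half of the strip, and continuous across the axis because $S$ is unitary. The relation $F_+=SF_-$ continues $F$ analytically across the axis, so we may differentiate it there. Using $\partial_yf=-\im(F^\dag\,dF/d\xi)/|F|^2$, we find
\begin{equation}
\partial_yf\big|_{+}-\partial_yf\big|_{-}\;=\;-\frac{F_-^\dag\,Q\,F_-}{|F_-|^2}\;\ge\;-q_{\max}\;.
\end{equation}
The logarithm in $u$ is the Green function of the strip. Hence $u_{\max}$ is bounded, vanishes on the edge, and has Laplacian $-q_{\max}\,\delta(y)$. It follows that $f-u_{\max}$ is bounded and subharmonic in the whole strip and zero on its edge, so $f\le u_{\max}$. The lower bound follows on applying this to $(\Omega^{-1})^\tp$, whose jump $S^\dag$ has the delay matrix $-SQS^\dag$.

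For one channel the two sides of eq.~(\ref{delay}) coincide. Both bounds are therefore attained by decoupled channels whose delays do not cross. However the channels mix, they cannot enhance production more than a single channel that has the longest delay at every energy. The example $S=e^{iq\xi}$ with $q\ge1$ also tests eq.~(\ref{bound}). Here $|\Omega|=e^{\pi q/4}$ on $J$, while $\ell=\pi/(2q)$ gives the bound $e^{2q}$. The exponential dependence on $1/\ell$ is thus unavoidable, although we do not claim the best constant.

These results assume exact $n$-channel unitarity inside the window. Like any coupled channel dispersive treatment, they need the amplitudes linking open to closed channels whenever the window contains a threshold. The number $M$ must be supplied for each process, and for mixing channels eq.~(\ref{inteq}) will in general have to be solved numerically, which we have not attempted here.

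A relation that uses $T$ at one energy needs all $2n$ real coefficients of van Beveren and Rupp, but one that uses $T$ across the window needs only $n$, and these are as smooth as Pennington and Wilson expected.

\end{document}
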